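\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\vp}{\varphi}
\newcommand{\Mel}{\mathfrak{M}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Roots of unity and the zeros of critical slope $p$-adic $L$-functions}
\author{Claude}
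\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Loeffler and Zerbes on the decomposition and the zeros of the critical slope $p$-adic $L$-function of an ordinary modular form. The Newton polygon that governs the zeros is read off from a crude growth estimate and one value at each layer of the cyclotomic tower. No Wach modules are used. The argument also treats the range of $\mu$-invariants between the two cases of the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Fix an odd prime $p$ and a newform $f$ of weight $k \ge 2$ and level prime to $p$ which is ordinary at $p$. Its Hecke polynomial at $p$ has a unit root $\alpha$ and a root $\beta$ of valuation $k-1$. Attached to $\alpha$ is the classical $p$-adic $L$-function $L_{p,\alpha}$ \cite{AV, Vi}, a bounded measure on $\Zp^\times$. Kato's Euler system \cite{Ka} and Perrin-Riou's regulator \cite{PR} attach to $\beta$ a distribution $L_{p,\beta}$ of order $k-1$, the critical slope $p$-adic $L$-function. Pollack and Stevens \cite{PS} have another construction, by overconvergent modular symbols; see \cite{Ha} for the comparison of the two.

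In weight two, the computations of \cite{PS} revealed two patterns in the zeros of these functions. Loeffler and Zerbes \cite{LZ} accounted for both. They expressed $L_{p,\beta}$ in terms of two bounded measures and two explicit distributions, and showed that the $\mu$-invariants of the measures decide which pattern occurs. The purpose of this paper is to prove their results more simply.

\subsection{Statement of the main results}

Let $E$ be the completion of the coefficient field of $f$ at the chosen prime above $p$, let $V_f^*$ be the dual of the Galois representation of $f$ over $E$, and put $\mu = p^{k-1}\alpha/\beta$, a $p$-adic unit. The remaining notation is that of \cite{LZ}, and is recalled in \S\ref{sect:notation}.

\begin{lettertheorem}\label{thmA}
Suppose that $V_f^*$ is non-split at $p$. The series
\begin{equation}\label{eq:a}
 a = (k-2)!\,\alpha\left(\frac{1}{1 - p^{1-k}\mu} + (-1)^k \sum_{m \ge k} \binom{m-1}{k-2}\frac{B_m t^m}{m!\,(1 - \mu p^{m-k+1})}\right),
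\end{equation}
expanded in $\pi = e^t - 1$, converges on the open unit disc, and there are unique $L_{p,1}, L_{p,2} \in \Lambda_E(\Gamma)$ with
\begin{align*}
 \alpha L_{p,\alpha} &= L_{p,2},\\
 -a(0)\beta L_{p,\beta} &= L_{p,1}\,\Mel^{-1}\left((1+\pi)\vp(t/\pi)^{k-1}\right) - L_{p,2}\,\Mel^{-1}\big((1+\pi)\vp(a)\big).
\end{align*}
\end{lettertheorem}

The hypothesis $k \le p-1$ of \cite{LZ} is not needed. For the theorem on zeros, write
\[ d_n = p^n(p-1), \qquad r_n = 1/d_n \qquad (n \ge 0).\]

\begin{lettertheorem}\label{thmB}
Suppose that $k = 2$ and that $V_f^*$ is non-split at $p$. Fix a character $\eta$ of $\Delta$, and let $\lambda_i, \mu_i$ be the Iwasawa invariants of $L_{p,i}^\eta$. The following hold for all large $n$.
\begin{enumerate}
 \item[(a)] If $\mu_2 < \mu_1 + \frac{1}{(p-1)^2}$, then $L_{p,\beta}^\eta$ has exactly $p^n(p-1)^2$ zeros of valuation $\frac{1}{p^n(p-1)^2}$, and exactly $p^n(p-1) + \lambda_2$ of valuation $> r_n$.
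 \item[(b)] If $\mu_2 > \mu_1 + \frac{1}{p-1}$, it has exactly $p^n(p-1)$ zeros of valuation $r_n$, and exactly $p^n - 1 + \lambda_1$ of valuation $> r_n$.
 \item[(c)] If $\delta = \mu_2 - \mu_1$ satisfies $\frac{1}{(p-1)^2} < \delta < \frac{1}{p-1}$, and $b_n = p^n - 1 + \lambda_1 - \lambda_2$, it has exactly $b_n$ zeros of valuation $\frac{\delta}{b_n}$, and exactly $d_n - b_n$ of valuation $\frac{1-\delta}{d_n - b_n}$.
\end{enumerate}
\end{lettertheorem}

Apart from (c), these are Theorems 6.4(b) and 7.4 of \cite{LZ}.\footnote{We refer throughout to the version dated 30 November 2010, and correct three slips in it. The factor $-a(0)$ appears in its Theorem 6.4 but is missing from its introduction. The valuation $r_n$ in (b) is printed as $1/(p^n(p-1)^2)$, although the formula for $v_s$ in its Theorem 7.4(b) gives $r_n$. Finally, the formulae for $v_s$ in that theorem omit the constant $\ord_p(a(0)\beta) = 2$; see Theorem \ref{thm:vs} below.} There, Theorem \ref{thmA} is obtained by constructing a cocycle in the Herr complex, computing the Wach module of $V_f^*$, and comparing it with the Dieudonn\'e module. With the function $a$ in hand from that calculation, \cite[Remark 6.6]{LZ} sketches a second argument, by division. This is in the style of Pollack's treatment of forms with $a_p = 0$ \cite{Po}; see also \cite{Sp}. We follow that sketch, and the idea of the division is not ours. To complete it we construct $a$ as a geometric series in $\vp$, which gives its growth and its values at roots of unity together.

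Our main point is that these same two facts already determine the Newton polygon needed for Theorem \ref{thmB}. In \cite[\S 7]{LZ}, the polygon of $a$ is computed near the origin from the Bernoulli numbers, with cases depending on $p$. It is then propagated to the boundary one annulus at a time, and carried over to $\Gamma$ by proving that the Mellin transform preserves the norms on large discs. We need none of these steps. The terms of our series for $a$ are unit multiples of series over $\Qp$, so the lower bounds for the valuations of their coefficients can be rounded up to integers. After rounding, only the monomial of degree $d_n$ can be large enough to produce the known value at a root of unity of order $p^{n+1}$, and so it gives a vertex (Proposition \ref{prop:polygon}). Thus the number $p^n(p-1)$ seen by Pollack and Stevens arises as the ramification degree of $\Qp(\mu_{p^{n+1}})$.

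The only arithmetic input is the growth and interpolation property of $L_{p,\alpha}$ and $L_{p,\beta}$ (Theorem \ref{thm:input}), which \cite{LZ} also takes as known.

\subsection{Notation}\label{sect:notation}

We put $h = k-1$ and $c = \alpha/\beta = p^{-h}\mu$. Valuations, including $\mu$-invariants, are normalised by $\ord_p(p) = 1$, and zeros are counted with multiplicity.

\subsubsection{Power series}

For a series $F = \sum F_m T^m$ over $E$ converging on the open unit disc, and $s > 0$, let
\[ v_s(F) = \min_m\, (\ord_p F_m + ms).\]
We use the following standard facts \cite{La}. Each $v_s$ is a valuation, and $v_s(F(G)) \ge v_{s'}(F)$ if $v_s(G) \ge s' > 0$. For $F \ne 0$, the function $s \mapsto v_s(F)$ is continuous, non-decreasing and piecewise linear, and tends to $\inf_m \ord_p F_m$ as $s \to 0$. It is dual to the Newton polygon of $F$, in which a side of slope $-s$ and width $N$ corresponds to exactly $N$ zeros of valuation $s$. If $G$ has only simple zeros and $F$ vanishes at all of them, then $F/G$ converges on the disc.

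If $F \ne 0$ is bounded, then $v_s(F) = \mu(F) + \lambda(F)s$ for small $s$; we set $\mu(0) = \infty$. We say that $F$ has \emph{order $h$} if $v_{r_n}(F) + hn$ is bounded below, which is the usual condition $F = O(\log^h)$. The series $\tau(T) = \log(1+T)/T = \sum (-T)^m/(m+1)$ satisfies
\begin{equation}\label{eq:tau}
 v_s(\tau) = \min_{i \ge 0}\big((p^i - 1)s - i\big), \qquad -n \le v_{r_n}(\tau) < 1-n,
\end{equation}
the minimum for $s = r_n$ being attained at $i = n$. Its zeros are simple, and are the points $\zeta - 1$ with $\zeta \ne 1$ a root of unity of $p$-power order.

\subsubsection{Distributions}

Identify $\Gamma = \Gal(\Qp(\mu_{p^\infty})/\Qp)$ with $\Zp^\times = \Delta \times \Gamma_1$ by the cyclotomic character, where $\Gamma_1 = 1 + p\Zp$ has generator $\kappa = 1+p$. Let $\calH(\Gamma)$ be the algebra of $E$-valued distributions on $\Gamma$, and $\Lambda_E(\Gamma)$ the subalgebra of bounded measures. We regard $F \in \calH(\Gamma_1)$ as the power series in $X$ with $F(\theta(\kappa) - 1) = \int \theta\, \dd F$ for all characters $\theta$. An element $F \in \calH(\Gamma)$ amounts to a family of such series $F^\eta$, one for each character $\eta$ of $\Delta$; it is bounded, or of order $h$, when they all are.

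Let $\calB \subset E[[\pi]]$ be the ring of series converging on the open unit disc. Put $t = \log(1+\pi)$ and $\partial = (1+\pi)\frac{\dd}{\dd\pi} = \frac{\dd}{\dd t}$, and let $\vp$ be the substitution $\pi \mapsto (1+\pi)^p - 1$, so that $\vp(t) = pt$. The Amice transform (see \cite{Co10}) identifies $g = \sum g_m\pi^m \in \calB$ with the distribution on $\Zp$ given by
\begin{equation}\label{eq:amice}
 \int \phi\, \dd g = \sum_{m \ge 0} g_m \sum_{i=0}^m (-1)^{m-i}\binom{m}{i}\phi(i).
\end{equation}
We have $g = \int (1+\pi)^y\, \dd g(y)$, and hence $\int y^i\zeta^y\, \dd g(y) = (\partial^i g)(\zeta - 1)$ for $\zeta \in \mu_{p^\infty}$. The Mellin transform of $F \in \calH(\Gamma)$ is $\Mel(F) = \int (1+\pi)^z\, \dd F(z)$. Therefore
\[ \tilde g := \Mel^{-1}\big((1+\pi)\vp(g)\big) \in \calH(\Gamma_1) \]
is the push-forward of $g$ under $y \mapsto 1 + py$. The map $g \mapsto \tilde g$ is linear, fixes constants, and preserves series with coefficients in $\Qp$; also $\tilde g(0) = g(0)$.

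\section{Setup}

The distributions $L_{p,\alpha}$ and $L_{p,\beta}$ are the coordinates of the image of Kato's zeta element under Perrin-Riou's regulator, in a basis of $\mathbb{D}_{\mathrm{cris}}(V_f^*)$ made of Frobenius eigenvectors with eigenvalues $\alpha^{-1}$ and $\beta^{-1}$. In the non-split case, the eigenvectors are scaled so that their sum is the canonical generator of $\mathrm{Fil}^0$, as in \cite{LZ}. We need only the basic properties of this construction.

\begin{theorem}[Kato, Perrin-Riou]\label{thm:input}
The distribution $L_{p,\alpha}$ is bounded, and $L_{p,\beta}$ has order $h$. Let $\theta(z) = z^j\omega(z)$, where $0 \le j < h$ and $\omega$ is a character of conductor $p^m > 1$. If $V_f^*$ is non-split at $p$, then
\[ \beta^m \int \theta\, \dd L_{p,\beta} = \alpha^m \int \theta\, \dd L_{p,\alpha}.\]
If it is split at $p$, then $\int \theta\, \dd L_{p,\beta} = 0$.
\end{theorem}

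See \cite{PR}, \cite[\S 16]{Ka} and \cite[\S 4]{Co04}. The two sides of the displayed identity are the same multiple of $L(f, \omega^{-1}, j+1)$.

For $n \ge 1$, put
\[ Z_n = \{\kappa^j\zeta - 1 : 0 \le j < h,\ \zeta \text{ of exact order } p^n\}, \qquad Z = \bigcup_{n \ge 1} Z_n.\]
Distinct pairs $(j, \zeta)$ give distinct points. For each $\eta$, a point of $Z_n$ corresponds to a character $\theta$ as above with $m = n+1$. So in the non-split case
\begin{equation}\label{eq:relation}
 \beta L_{p,\beta}^\eta(x) = c^n\, \alpha L_{p,\alpha}^\eta(x) \qquad (x \in Z_n).
\end{equation}

\section{An inequality for the Mellin transform}

\begin{lemma}\label{lem:mellin}
Let $g \in \calB$.
\begin{enumerate}
 \item[(i)] We have $v_s(\tilde g) \ge v_s(g)$ for $0 < s \le 1$.
 \item[(ii)] Let $n \ge 1$. If $g$ vanishes to order at least $h$ at $\zeta - 1$ for every $\zeta$ of exact order $p^n$, then $\tilde g$ vanishes on $Z_n$.
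\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:amice}, $\widetilde{\pi^m}$ is an integral combination of point masses, so it lies in $\Zp[[X]]$. Its value at $\kappa^j - 1$ is an $m$-th finite difference of $(1+py)^j$, which is zero for $0 \le j < m$. It is therefore divisible in $\Zp[[X]]$ by $\prod_{j=0}^{m-1}(X + 1 - \kappa^j)$, and $v_s(\widetilde{\pi^m}) \ge ms$. Hence $\sum g_m \widetilde{\pi^m}$ converges to a series of valuation at least $v_s(g)$, and by \eqref{eq:amice} this series is $\tilde g$.

(ii) The value of $\tilde g$ at a point of $Z_n$ is $\int (1+py)^j\omega(1+py)\, \dd g(y)$, with $j < h$ and $\omega$ a character of $\Gamma_1$ of order $p^n$. The function $\omega(1+py)$ on $\ZZ/p^n\ZZ$ is multiplied by $\omega(1+p^n) \ne 1$ when $y$ is increased by $p^{n-1}$. So its Fourier expansion involves only the functions $\zeta^y$ with $\zeta$ of exact order $p^n$. The integral is thus a linear combination of the numbers $(\partial^i g)(\zeta - 1)$ for these $\zeta$ and $i < h$, all of which vanish.
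\end{proof}

Part (i) is the easy half of \cite[Proposition 7.2]{LZ}, whose proof starts from the same divisibility; for (ii), compare \cite[\S 5]{LLZ10}. The next statement is a form of a result in \cite[\S 1.3]{LLZ11}.

\begin{corollary}\label{cor:ell}
Let $\ell = \tilde g$ for $g = (t/\pi)^h$. The zeros of $\ell$ are simple and are exactly the points of $Z$, and $v_s(\ell) = h\,v_s(\tau)$ for $0 < s \le 1$.
\end{corollary}

\begin{proof}
The product $\Pi = \prod_{j=0}^{h-1}\tau\big(\kappa^{-j}(1+X) - 1\big)$ has these properties, since neither the substitution $X \mapsto \kappa^{-j}(1+X) - 1$ nor its inverse decreases $v_s$ for $s \le 1$. By Lemma \ref{lem:mellin}(ii), $\ell/\Pi$ converges on the disc. By (i), $v_s(\ell/\Pi) \ge 0$ for all $s \le 1$, so $\ell/\Pi \in \Zp[[X]]$. As $\ell(0) = 1$ and $\ord_p \Pi(0) \ge v_1(\Pi) = 0$, it is a unit of that ring.
\end{proof}

\section{Constructing the function \texorpdfstring{$a$}{a}}

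Differentiating $1/\pi = \sum_{m \ge 0} B_m t^{m-1}/m!$ a total of $h-1$ times gives
\begin{equation}\label{eq:u}
\begin{aligned}
 u &:= (-1)^k\, t^h\left(\partial^{h-1}(1/\pi) - B_h/h\right)\\
   &\phantom{:}= (k-2)!\left(1 + (-1)^k\sum_{m \ge k}\binom{m-1}{k-2}\frac{B_m t^m}{m!}\right).
\end{aligned}
\end{equation}
Since $\partial^{h-1}(1/\pi)$ is a polynomial of degree $h$ in $1/\pi$, we have $u = (t/\pi)^h R$ with $R \in \QQ[\pi]$. Choose an integer $C \ge 0$ with $p^C R \in \Zp[\pi]$. When $k = 2$ we have $R = 1 + \pi/2$, and we take $C = 0$. Put
\[ w = u - u(0), \qquad w_i = p^{-hi}\vp^i(w) \quad (i \ge 0).\]
By \eqref{eq:u}, these series lie in $\pi^{h+1}\Qp[[\pi]]$.

\begin{lemma}\label{lem:growth}
For all $i, n \ge 0$ we have $v_{r_n}(w_i) \ge -hn - C + \max(0, i-n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tau}, $v_{r_n}(w) \ge v_{r_n}(u) \ge -hn - C$. Since $v_s(\vp(\pi)) = \min(ps, s+1)$, we have $v_{r_n}(\vp(g)) \ge v_{r_{n-1}}(g)$ for $n \ge 1$, and $v_s(\vp(g)) \ge v_{s+1}(g)$ for $s \ge r_0$. For $i \le n$ this gives $v_{r_n}(\vp^i(w)) \ge v_{r_{n-i}}(w) \ge h(i-n) - C$. For $i > n$, as $\pi^{h+1}$ divides $w$, it gives
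\[ v_{r_n}(\vp^i(w)) \ge v_{r_0 + i - n}(w) \ge (h+1)(i-n) - C.\]
Now subtract $hi$.
\end{proof}

\begin{proposition}\label{prop:a}
The series $a$ of \eqref{eq:a} lies in $\calB$. Writing $A = \tilde a$, we have
\begin{equation}\label{eq:series}
 a = a(0) + \alpha\sum_{i \ge 0}\mu^i w_i, \qquad A = a(0) + \alpha\sum_{i \ge 0}\mu^i \tilde w_i,
\end{equation}
and $A$ has order $h$. For $n \ge 1$, $\zeta$ of exact order $p^n$ and $x \in Z_n$,
\begin{equation}\label{eq:values}
 a(\zeta - 1) = A(x) = c^n a(0).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:growth}, $\sum \mu^i w_i = \sum c^i\vp^i(w)$ converges in $\calB$ to a series of order $h$. Its coefficient of $t^m$ is zero for $m \le h$, and for $m > h$ it is that of $u$ multiplied by $\sum_i (cp^m)^i = (1 - \mu p^{m-h})^{-1}$. Comparing \eqref{eq:a} with \eqref{eq:u} gives the first formula in \eqref{eq:series}. The second formula and the order of $A$ follow from Lemma \ref{lem:mellin}(i).

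As $(1-c)a(0) = \alpha u(0)$, we have $a = \alpha u + c\vp(a)$, and by iteration
\[ a - c^n a(0) = \alpha\sum_{i=0}^{n-1} c^i\vp^i(u) + c^n\vp^n\big(a - a(0)\big).\]
Each term on the right vanishes to order at least $h$ at $\zeta - 1$, being divisible either by $\vp^i(t/\pi)^h$ with $i < n$, or by $\vp^n(\pi)^{h+1}$. Together with Lemma \ref{lem:mellin}(ii), this proves \eqref{eq:values}.
\end{proof}

\section{Decomposing the \texorpdfstring{$L$}{L}-functions}

We can now carry out the division proposed in \cite[Remark 6.6]{LZ}.

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $L_{p,2} = \alpha L_{p,\alpha}$, which is bounded, and
\[ G = L_{p,2}A - a(0)\beta L_{p,\beta}.\]
Each $G^\eta$ has order $h$, and vanishes on $Z$ by \eqref{eq:relation} and \eqref{eq:values}. By Corollary \ref{cor:ell}, $G = L_{p,1}\ell$ for a unique $L_{p,1} \in \calH(\Gamma)$, and
\[ v_{r_n}(L_{p,1}^\eta) = v_{r_n}(G^\eta) - h\,v_{r_n}(\tau) \ge v_{r_n}(G^\eta) + hn - h.\]
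The right side is bounded below as $n \to \infty$, so $L_{p,1}$ is bounded.
\end{proof}

\begin{remark}
If $V_f^*$ is split at $p$, the same argument with $G = \beta L_{p,\beta}$ gives $\beta L_{p,\beta} = L_{p,1}\ell$ with $L_{p,1}$ bounded, which is \cite[Theorem 6.4(a)]{LZ}. In either case, uniqueness shows that our $L_{p,i}$ are the measures of that paper. The integrality criterion for them in \cite[Proposition 6.3]{LZ} is a separate result, which we neither use nor reprove.
\end{remark}

\section{Newton polygons and roots of unity}

From now on $k = 2$ and $V_f^*$ is non-split at $p$. Thus $h = 1$, $C = 0$ and $\ord_p c = -1$, and $a(0) = \alpha/(1-c)$ has valuation $1$.

\begin{proposition}\label{prop:polygon}
For $0 < s \le r_0$ we have
\[ v_s(A) = v_s(a) = \min_{n \ge 0}\,(d_n s - n - 1).\]
\end{proposition}

\begin{proof}
Let $F = \sum F_m T^m$ be either $a$ or $A$, and let $n \ge 0$. By Lemmas \ref{lem:growth} and \ref{lem:mellin}(i), the series $w_i$ and $\tilde w_i$ all satisfy $v_{r_n} \ge -n$. So their coefficients in degrees $m < d_n$ have valuation at least $-n - m/d_n > -n-1$. These coefficients lie in $\Qp$, so their valuation is in fact at least $-n$. Since $\alpha$ and $\mu$ are units, \eqref{eq:series} gives
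\begin{equation}\label{eq:stairs}
 \ord_p F_m \ge -n \qquad \text{whenever } m < d_n.
\end{equation}

Let $x = \zeta - 1$, with $\zeta$ of exact order $p^{n+1}$. Then $\ord_p x = 1/d_n$, and $\ord_p F(x) = -n$ by \eqref{eq:values}. We claim that every term $F_m x^m$ with $m \ne d_n$ has valuation greater than $-n$. This holds for $m = 0$ since $F_0 = a(0)$, and for $0 < m < d_n$ by \eqref{eq:stairs}. If $d_{n+i} \le m < d_{n+i+1}$ with $i \ge 0$, then \eqref{eq:stairs} gives
\[ \ord_p(F_m x^m) \ge -n - (i+1) + m/d_n.\]
Here $m/d_n > i+1$: for $i = 0$ because $m \ne d_n$, and for $i \ge 1$ because $p^i > i+1$. This proves the claim. The one remaining term must have valuation $-n$, so
\[ \ord_p F_{d_n} = -n-1.\]

By \eqref{eq:stairs}, the least value of $\ord_p F_m + ms$ for $d_n \le m < d_{n+1}$ is therefore $d_n s - n - 1$. The indices $m < d_0$ give values $\ge 0 \ge d_0 s - 1$, and can be ignored.
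\end{proof}

Fix $\eta$, and let $\lambda_i, \mu_i$ be as in Theorem \ref{thmB}. Consider the points
\[ P_n = (p^n - 1 + \lambda_1,\ \mu_1 - n), \qquad Q_n = (d_n + \lambda_2,\ \mu_2 - n - 1) \qquad (n \ge 0).\]
If $L_{p,1}^\eta$ or $L_{p,2}^\eta$ is zero, we omit the corresponding points, and the corresponding entry of the minimum below.

\begin{theorem}\label{thm:vs}
For all sufficiently small $s$,
\begin{equation}\label{eq:min}
 v_s(L_{p,\beta}^\eta) + 2 = \min\big(\mu_1 + \lambda_1 s + v_s(t/\pi),\ \mu_2 + \lambda_2 s + v_s(a)\big).
\end{equation}
Thus, apart from finitely many sides, the Newton polygon of $p^2 L_{p,\beta}^\eta$ is the lower convex hull of the points $P_n$ and $Q_n$.
\end{theorem}

\begin{proof}
We have $-a(0)\beta L_{p,\beta}^\eta = L_{p,1}^\eta\ell - L_{p,2}^\eta A$ and $\ord_p(a(0)\beta) = 2$. For small $s$, the two entries in \eqref{eq:min} are $v_s(L_{p,1}^\eta\ell)$ and $v_s(L_{p,2}^\eta A)$. By \eqref{eq:tau} and Proposition \ref{prop:polygon}, they are the minima of $y + sx$ over the points $(x,y) = P_n$ and $(x,y) = Q_n$ respectively, and as $s \to 0$ only large $n$ contribute. For large $n$ the abscissae of $P_n, Q_n, P_{n+1}$ are strictly increasing. So for small $s$ the two entries have no slope in common, and can agree only at isolated values of $s$. Away from these values \eqref{eq:min} holds because $v_s$ is a valuation, and at these values it holds by continuity.
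\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The segment $Q_nQ_{n+1}$ falls by $1$ over a width of $p^n(p-1)^2$, and $P_nP_{n+1}$ falls by $1$ over a width of $p^n(p-1)$. If both families of points are present, then $Q_nP_{n+1}$ falls by $\delta = \mu_2 - \mu_1$ over a width of $b_n = p^n - 1 + \lambda_1 - \lambda_2$. Hence, for large $n$,
\begin{align}
 P_{n+1} \text{ is on or above } Q_nQ_{n+1} &\iff \delta \le \frac{b_n}{p^n(p-1)^2},\label{eq:testa}\\
 Q_n \text{ is on or above } P_nP_{n+1} &\iff \delta \ge \frac{b_n}{p^n(p-1)}.\label{eq:testb}
\end{align}
Note that $b_n/p^n \to 1$.

In case (a), either the $P_n$ are absent or \eqref{eq:testa} holds for all large $n$. So for small $s$ the minimum in \eqref{eq:min} is its second entry, and the sides of the polygon are eventually the segments $Q_nQ_{n+1}$. Each gives $p^n(p-1)^2$ zeros of valuation $\frac{1}{p^n(p-1)^2}$. Since
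\[ \frac{1}{p^n(p-1)^2} < r_n < \frac{1}{p^{n-1}(p-1)^2},\]
the number of zeros of valuation $> r_n$ is the abscissa $d_n + \lambda_2$ of $Q_n$.

In case (b), either the $Q_n$ are absent or \eqref{eq:testb} holds for all large $n$. So the minimum in \eqref{eq:min} is its first entry, and the sides are eventually the segments $P_nP_{n+1}$, of width $d_n$ and slope $-r_n$. The number of zeros of valuation $> r_n$ is the abscissa $p^n - 1 + \lambda_1$ of $P_n$.

In case (c), both inequalities fail for all large $n$. The broken line through $\dots, P_n, Q_n, P_{n+1}, \dots$ is then eventually strictly convex, so it eventually coincides with the polygon. Its side $P_nQ_n$ falls by $1 - \delta$ over a width of $d_n - b_n$, and its side $Q_nP_{n+1}$ falls by $\delta$ over a width of $b_n$.
\end{proof}

\begin{remark}
The tests \eqref{eq:testa} and \eqref{eq:testb} also settle the two remaining values of $\delta$. If $\delta = \frac{1}{(p-1)^2}$, the conclusion of (a) holds when $\lambda_1 > \lambda_2$, and that of (c) otherwise. If $\delta = \frac{1}{p-1}$, the conclusion of (b) holds when $\lambda_1 \le \lambda_2 + 1$, and that of (c) otherwise. When $E = \Qp$, as for the elliptic curves considered in \cite{PS}, finite $\mu$-invariants are integers, so only the patterns (a) and (b) can occur.
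\end{remark}

\end{document}
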